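\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\betti}{\beta_{(2)}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Spectral density and coarse equivalence]{Spectral density near zero and coarse equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vanishing of an $\ell^2$-Betti number, which is the value at zero of a spectral density function, is a coarse invariant. We study the corresponding question for the germ of that function at zero. Without assuming amenability, we prove a quantitative comparison in the lowest and in the top degree. It yields the coarse invariance of Novikov--Shubin invariants, truncated at $2$, in a number of cases. On the other hand, we show that the full germ is not a coarse invariant: in every degree $n\ge2$ there are quasi-isometric groups of type $F_\infty$ whose spectral density functions are not equivalent near zero.
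\end{abstract}

\maketitle

\section{Introduction}

Following ideas of Gromov and Pansu, Sauer and Schr\"odl~\cite{SS} proved that the vanishing of the $\ell^2$-Betti number $\betti^n$ is a coarse invariant of unimodular locally compact second countable (lcsc) groups. The number $\betti^n(G)$ is the value at zero of the spectral density function $F_n^G$. It is natural to ask how much more of this function is determined by the coarse geometry. Gromov~\cite[8.A6]{gromov} suggested that its exponent at zero, the Novikov--Shubin invariant, should be; see also~\cite[Remark~12.17]{luecksurvey}.

An \emph{$n$-model} of a unimodular lcsc group $G$ is an $n$-connected locally finite simplicial complex with a continuous, proper and cocompact $G$-action. Discrete groups and totally disconnected groups of type $F_{n+1}$ have one. Let $F^G_n(\lambda)$ be the von Neumann dimension of the spectral subspace for $[0,\lambda^2]$ of the operator $\partial_{n+1}\partial_{n+1}^*$ on the space of $\ell^2$-cycles of degree $n$ of an $n$-model. Then
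\[
\betti^n(G)=F_n^G(0),\qquad
\alpha_{n+1}(G)=\liminf_{\lambda\to0}\frac{\log\bigl(F_n^G(\lambda)-F_n^G(0)\bigr)}{\log\lambda}\in[0,\infty].
\]
Two functions are \emph{equivalent near zero}, written $F\simeq F'$, if there is $C>0$ with $F(\lambda)\le CF'(C\lambda)$ and $F'(\lambda)\le CF(C\lambda)$ for small $\lambda$. The class of $F_n^G$ does not depend on the model~\cite{GS,lueck}.

Our first result is a quantitative form of the theorem of Sauer and Schr\"odl. Throughout, $\ell^p$-homology is unreduced.

\begin{thm}\label{thm:main}
Let $G$ and $H$ be coarsely equivalent unimodular lcsc groups with $n$-models, $n\ge1$. Let $1<p<2$ and $\gamma=2/p-1$. If the $\ell^p$-homology of $G$ vanishes in degrees less than $n$, then there is $C>0$ with
\begin{equation}\label{eq:main}
F_n^H(\lambda)\le C\lambda^2\Bigl(1+\int_\lambda^1F_n^G(t)^\gamma\,\frac{dt}{t^3}\Bigr)\qquad(0<\lambda\le\tfrac12).
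\end{equation}
If moreover $\betti^n(G)=0$, then $\betti^n(H)=0$ and $\alpha_{n+1}(H)\ge\min\{2,\gamma\,\alpha_{n+1}(G)\}$.
\end{thm}

\begin{cor}\label{cor:main}
Let $G$ and $H$ be coarsely equivalent unimodular lcsc groups with $n$-models, $n\ge 1$, and let $\betti^n(G)=0$.
\begin{enumerate}
\item If the $\ell^p$-homology of $G$ vanishes in degrees less than $n$ for all $1<p<2$, then $\min\{2,\alpha_{n+1}(G)\}=\min\{2,\alpha_{n+1}(H)\}$. For $n=1$ this applies to every non-amenable $G$.
\item If the $\ell^2$-homology of $G$ vanishes in degrees less than $n$, then $\alpha_{n+1}(G)>0$ if and only if $\alpha_{n+1}(H)>0$.
\item If both groups have contractible models of dimension at most $n$, then $\min\{2,\alpha_n(G)\}=\min\{2,\alpha_n(H)\}$.
\end{enumerate}
\end{cor}

Combined with the amenable case~\cite{sauer}, this shows that all the numbers $\min\{2,\alpha_k\}$ are quasi-isometry invariants among groups with $\betti^1=\betti^3=0$ and a finite classifying space of dimension at most $3$.

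The strongest statement one could hope for is that the class of $F_n^G$ is itself a coarse invariant. Our second result is that this is false.

\begin{thm}\label{thm:counter}
For every $n\ge2$ there are quasi-isometric discrete groups $G$ and $H$ of type $F_\infty$ with $F_n^G\not\simeq F_n^H$. More precisely, there is a sequence $\lambda_j\to0$ such that $F_n^G(\lambda_j)>0$ and
\[
\frac{F_n^H(C\lambda_j)}{F_n^G(\lambda_j)}\longrightarrow0\qquad\text{for every }C>0.
\]
\end{thm}

The group $G$ is a central extension by $\Z$ and $H$ is the corresponding direct product, so all their $\ell^2$-Betti numbers vanish. Here is the mechanism. Twisting a surface group by a central character $e^{i\xi}$ changes the trace of a suitable projection by a factor $1+\sigma\xi$. For the product of $k$ commuting copies of that projection the factor is about $e^{\sigma k\xi}$. A local operator isolates this product with a spectral gap of about $k^{-1/2}$. In the range $k^{-1}\ll|\xi|\ll k^{-1/2}$ the twist therefore changes a dimension by an unbounded factor while being small compared with the gap.

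We do not settle Gromov's question for the numbers $\alpha_n$ in general; see Remark~\ref{rem:open}. Unlike~\cite{SS}, we also do not treat groups without a simplicial model.

\subsubsection*{Earlier work on coarse invariance}
Pansu~\cite{pansu} proved the quasi-isometry invariance of $\ell^p$-cohomology under a finiteness assumption. The invariance of the vanishing of $\ell^2$-Betti numbers is due to Mimura--Ozawa--Sako--Suzuki~\cite{MOSS} for general discrete groups and to Sauer--Schr\"odl~\cite{SS} for unimodular lcsc groups. Bourdon--R\'emy~\cite{BR} extended the cohomological statement to $L^p$-coefficients and all lcsc groups.

Sauer~\cite{sauer} proved that Novikov--Shubin invariants are quasi-isometry invariants for a class of amenable groups containing those of type $F_\infty$. Bendikov--Pittet--Sauer~\cite{BPS} state the invariance of the class of $F_0^G$, and announce invariance in all degrees under uniform measure equivalence. These results rest on an invariant measure on a coupling, which need not exist for non-amenable groups. The link between spectral density and $\ell^p$--$\ell^2$ estimates used in Theorem~\ref{thm:main} goes back to Varopoulos and was developed by Rumin~\cite{rumin}.

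The proof of Theorem~\ref{thm:counter} borrows several ideas. Quasi-isometrically trivial central extensions are due to Gersten~\cite{gersten}; see also~\cite{NR,FS}. The dependence of an $L^2$-index on a small twist is the basis of Gromov's work on K\"ahler hyperbolicity~\cite{kaehler}. The decomposition of a lamplighter operator into finite blocks comes from Dicks--Schick~\cite{DS} and Grabowski~\cite{grabowski}. Our use of graph products is close to Davis--Okun~\cite{DO} and Kropholler--Martino~\cite{KM}.

\subsubsection*{Structure of the paper}
Section~\ref{sec:basics} collects facts about spectral density functions. Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{sec:invariance}. Section~\ref{sec:modules} reduces Theorem~\ref{thm:counter} to a question about a matrix over a group ring. In Section~\ref{sec:example} we construct the matrix and discuss what remains open.

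\section{Spectral density functions of groups and modules}\label{sec:basics}

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ independent of the variables under consideration.

Let $X$ be a model of a unimodular group $G$ with Haar measure $\mu$. Orient the simplices and put $w_\sigma=\mu(G_\sigma)^{-1}$. The trace of an equivariant bounded operator $T$ on $\ell^2C_k(X)$ is
\[
\tr T=\sum_{\sigma\in G\backslash X^{(k)}}w_\sigma\langle T\sigma,\sigma\rangle,
\]
where $X^{(k)}$ is the set of $k$-simplices. Unimodularity gives the mass transport identity
\begin{equation}\label{eq:mtp}
\sum_{\sigma\in G\backslash X^{(k)}}w_\sigma\sum_{\eta\subset\sigma}\phi(\sigma,\eta)
=\sum_{\eta\in G\backslash X^{(k-1)}}w_\eta\sum_{\sigma\supset\eta}\phi(\sigma,\eta)
\end{equation}
for every invariant function $\phi$ on pairs of incident simplices.

Now let $G$ be discrete, with von Neumann algebra $\cN=\cN(G)$. An $s\times r$ matrix $R$ over $\cN$ presents the left module $\cN^r/\cN^sR$. It also acts on columns $\psi\in\ell^2(G)^r$, and we put
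\[
F_R(\lambda)=\tr 1_{[0,\lambda^2]}(R^*R).
\]
This is the largest dimension of a Hilbert submodule on which $\|R\psi\|\le\lambda\|\psi\|$. It is unchanged if $G$ is replaced by a larger group. The next lemma is well known~\cite{lueck,LRS}.

\begin{lem}\label{lem:presentation}
If $R$ and $R'$ present isomorphic modules, then $F_R\simeq F_{R'}$. If $G$ is of type $F_{n+1}$ and $R$ presents $H_n(G;\cN)$, then $F_R\simeq F_n^G$.
\end{lem}

\begin{proof}
An isomorphism gives matrices $U,V,V_1,W$ with $R'V=V_1R$ and $1-UV=WR$. If $\|R\psi\|\le\lambda\|\psi\|$ and $\lambda$ is small, then $\|\psi\|\lesssim\|V\psi\|$ and $\|R'V\psi\|\lesssim\lambda\|V\psi\|$. So $F_R(\lambda)\le F_{R'}(C\lambda)$, and the situation is symmetric.

For the second claim, take a free $n$-model and let $P$ be the projection onto the $n$-cycles. The matrix of $\partial_{n+1}$ together with $1-P$ presents $H_n(G;\cN)$. The function of this presentation equals $F_n^G$ for $\lambda<1$.
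\end{proof}

\section{Coarse invariance}\label{sec:invariance}

Let $X$ and $Y$ be $n$-models of coarsely equivalent groups $G$ and $H$. We recall the standard comparison of their chain complexes~\cite{pansu}. There are chain maps $f\colon C_*(X)\to C_*(Y)$ and $g\colon C_*(Y)\to C_*(X)$ in degrees at most $n+1$, and a homotopy $h$ with
\[
1-fg=\partial h+h\partial\quad\text{in degrees at most }n,
\]
and likewise for $gf$. They are built by induction on the degree. Up to the group action only finitely many cycles have to be filled at each step. Hence their matrices have bounded row and column sums, and they are bounded on every $\ell^p$. In particular $X$ and $Y$ have the same $\ell^p$-homology in degrees at most $n$.

Let $P_\lambda^X$ and $P^Y_\lambda$ be the projections whose traces are $F_n^G(\lambda)$ and $F_n^H(\lambda)$. Their ranges consist of cycles.

\begin{lem}\label{lem:cycles}
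Let $1\le p<2$ and $\gamma=2/p-1$. For every $\ell^p$-cycle $y$ of degree $n$ in $Y$ and $0<\lambda\le\frac12$,
\[
\|P_\lambda^Yy\|_2^2\lesssim\lambda^2\Bigl(1+\int_\lambda^1F_n^G(t)^\gamma\,\frac{dt}{t^3}\Bigr)\|y\|_p^2 .
\]
\end{lem}

\begin{proof}
Every simplex $\sigma$ of $X$ satisfies $\|P_t^X\sigma\|_2^2=\langle P_t^X\sigma,\sigma\rangle\lesssim F_n^G(t)$. This bounds $P_t^X$ as a map $\ell^1\to\ell^2$. By the Riesz--Thorin theorem the cycle $x=gy$ satisfies
\[
\|P_t^Xx\|_2^2\lesssim F_n^G(t)^\gamma\|y\|_p^2 .
\]
By the spectral theorem, $x=P_\lambda^Xx+\partial c$ for a chain $c$ with
\[
\|c\|_2^2=\int_{(\lambda,\infty)}t^{-2}\,d\|P_t^Xx\|_2^2\le2\int_\lambda^\infty\|P_t^Xx\|_2^2\,\frac{dt}{t^3}.
\]
Thus $y=fP_\lambda^Xx+\partial(fc+hy)$. Since $\|P_\lambda^Y\partial\|\le\lambda$, we obtain
\[
\|P_\lambda^Yy\|_2^2\lesssim\|P_\lambda^Xx\|_2^2+\lambda^2\bigl(\|c\|_2^2+\|y\|_2^2\bigr).
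\]
Finally, $F_n^G(\lambda)^\gamma\lesssim\lambda^2\int_\lambda^{2\lambda}F_n^G(t)^\gamma t^{-3}dt$ by monotonicity.
\end{proof}

The maps $f,g,h$ are not equivariant, so they cannot be used inside a trace. Instead we compute the trace of $P^Y_\lambda$ on finitely many $\ell^p$-cycles.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $\ell^p$-homology of $Y$ vanishes in degrees less than $n$. For $k<n$ we construct $H$-equivariant linear maps $s_k\colon C_k(Y)\to\ell^pC_{k+1}(Y)$ on finitely supported chains such that $\partial s_k=1-s_{k-1}\partial$, where $s_{-1}=0$. For each orbit representative $\sigma$, the chain $\sigma-s_{k-1}\partial\sigma$ is an $\ell^p$-cycle by induction. We fill it, average the filling over the compact stabiliser of $\sigma$ using the orientation character, and extend equivariantly.

For an $n$-simplex $\sigma$, the chain $y_\sigma=\sigma-s_{n-1}\partial\sigma$ is again an $\ell^p$-cycle. Write $P=P_\lambda^Y$. We have $P\partial_n^*=0$, so~\eqref{eq:mtp} gives
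\[
\sum_\sigma w_\sigma\langle s_{n-1}\partial\sigma,P\sigma\rangle=\sum_\eta w_\eta\langle s_{n-1}\eta,P\partial_n^*\eta\rangle=0,
\]
with sums over orbit representatives. Therefore
\[
\tr P=\sum_\sigma w_\sigma\langle Py_\sigma,P\sigma\rangle\le\Bigl(\sum_\sigma w_\sigma\|Py_\sigma\|_2^2\Bigr)^{1/2}(\tr P)^{1/2}.
\]
Now~\eqref{eq:main} follows from Lemma~\ref{lem:cycles}.

If $F_n^G(0)=0$, the right side of~\eqref{eq:main} tends to $0$ with $\lambda$. If $F_n^G(t)\lesssim t^a$, it is $O(\lambda^{\min\{2,\gamma a\}}\log(1/\lambda))$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) Apply Theorem~\ref{thm:main} in both directions and let $p\to1$. If $G$ is unimodular and non-amenable, the simple random walk operator on the $1$-skeleton of $X$ has norm less than $1$ on $\ell^2$, weighted by the degrees~\cite{SW}. By interpolation the same holds on $\ell^p$ for $1<p<2$. Hence $\partial_1$ is surjective on $\ell^p$.

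(2) The Laplacians $\Delta_k$, $k<n$, are invertible on $\ell^2$, so $\|1-\varepsilon\Delta_k\|_{2\to2}<1$ for small $\varepsilon>0$. They are also bounded on $\ell^1$. By interpolation $\|1-\varepsilon\Delta_k\|_{p\to p}<1$ for some $p<2$ and all $k<n$. For this $p$ the Laplacians are invertible on $\ell^p$, and the $\ell^p$-homology vanishes in degrees less than $n$. Apply Theorem~\ref{thm:main} in both directions.

(3) Here the maps $f,g,h$ exist in all degrees. Apply the proof of Lemma~\ref{lem:cycles}, with $p=1$, to their transposes and the cochain complexes. Every $n$-simplex is a cocycle. So we obtain~\eqref{eq:main} with $\gamma=1$ for the functions
\[
\tr1_{[0,\lambda^2]}(\partial_n^*\partial_n)=\betti^n+F_{n-1}(\lambda)-F_{n-1}(0)
\]
of $G$ and $H$ in place of $F_n$. Conclude as before.
\end{proof}

\section{Central extensions and finitely presented modules}\label{sec:modules}

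Let $1\to\langle z\rangle\to\wt Q\xrightarrow{\pi}Q\to1$ be a central extension of a finitely generated group by $\Z$. We call it \emph{weakly bounded} if there is a map $\rho\colon\wt Q\to\Z$ with
\[
\rho(gz)=\rho(g)+1,\qquad\sup_{g\in\wt Q}|\rho(gs)-\rho(g)|<\infty\quad\text{for every }s\in\wt Q.
\]
Then $(\pi,\rho)\colon\wt Q\to Q\times\Z$ is a bi-Lipschitz bijection. Pullbacks of weakly bounded extensions are weakly bounded.

\begin{lem}\label{lem:realise}
Let $Q$ be of type $F_\infty$, let $M$ be a finitely presented left $\Z Q$-module, and let $n\ge2$. There is a group $Q^\sharp$ of type $F_\infty$ retracting onto $Q$ with the following property. If $\wt Q$ is any central extension of $Q$ by $\Z$, and $G\supset\wt Q$ is its pullback to $Q^\sharp$, then
\[
H_n(G;\cN(G))\cong\cN(G)\otimes_{\Z\wt Q}M.
\]
\end{lem}

\begin{proof}
Let $K$ be the direct product of $n+1$ free groups of rank two, and let $Q_1=Q\times K$. Start with the $n$-skeleton of a finite type classifying space of $Q_1$. Wedge on an $(n-1)$-sphere for each generator of $M$, and pass to the obvious $Q_1$-cover. Attach an orbit of $n$-cells for each relation of $M$. After triangulating and subdividing, we obtain a flag complex $X$ with a free cocompact $Q_1$-action such that
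\[
\wt H_k(X)=0\quad(k<n-1),\qquad H_{n-1}(X)=\Z Q_1\otimes_{\Z Q}M.
\]

Let $K_X$ be the graph product of copies of $K$ over the $1$-skeleton of $X$, and put $Q^\sharp=K_X\rtimes Q_1$. For a simplex $\sigma$ of $X$, or $\sigma=\emptyset$, let $K_\sigma$ be the product of the vertex groups of $\sigma$. The realisation $\cB$ of the poset of cosets $gK_\sigma$, $g\in K_X$, is a right-angled building, hence contractible~\cite{davis}. The group $Q^\sharp$ acts on $\cB$ with finitely many orbits of simplices. Each stabiliser is conjugate to $Q_1$ or to some $K_\sigma$. So $Q^\sharp$ is of type $F_\infty$~\cite[Theorem~7.3.1]{geoghegan}.

Let $\cB_0$ be the subcomplex of simplices with non-trivial stabiliser. The remaining simplices are the translates of the chains $K_\emptyset<K_{\sigma_1}<\dots<K_{\sigma_k}$ with $k\ge1$. These correspond to the $(k-1)$-simplices of the barycentric subdivision of $X$. Thus
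\[
H_k(\cB,\cB_0)=\Z Q^\sharp\otimes_{\Z Q_1}H_{k-1}(X).
\]

Put $\cN=\cN(G)$, where $G=K_X\rtimes(\wt Q\times K)$. The Laplacian of a free group of rank two is invertible in degree $0$. So that of $K$ is invertible in degrees at most $n$. By the Hochschild--Serre spectral sequence, every subgroup of $G$ with a direct factor isomorphic to $K$ has vanishing homology with coefficients in $\cN$ in degrees at most $n$. This applies to the $G$-stabiliser of every simplex of $\cB_0$. Hence
\[
H_n(G;\cN)\cong H_n^G(\cB,\cB_0;\cN).
\]
The right side is computed by a spectral sequence with
\[
E^2_{pq}=\Tor_p^{\Z[\wt Q\times K]}(\cN,H_{q-1}(X)).
\]
The row $q=1$ is $H_p(\wt Q\times K;\cN)$, which vanishes for $p\le n$. All other rows with $q<n$ are zero. So the result is $E^2_{0n}=\cN\otimes_{\Z\wt Q}M$.
\end{proof}

\section{Failure of coarse invariance}\label{sec:example}

For a central extension $\wt Q$ by $\langle z\rangle$ and $\xi\in[-\pi,\pi]$, define a trace on $\C\wt Q$ by
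\[
\tau_\xi(z^m)=e^{im\xi},\qquad\tau_\xi(g)=0\quad(g\notin\langle z\rangle).
\]
Let $\cH_\xi$ and $\cN_\xi$ be the associated Hilbert space and von Neumann algebra. For a matrix $R$ over $\C\wt Q$, let $F_{R,\xi}$ be its spectral density function over $\cN_\xi$. Then $\cN_0=\cN(Q)$ and
\begin{equation}\label{eq:integral}
F_R(\lambda)=\int_{-\pi}^\pi F_{R,\xi}(\lambda)\,\frac{d\xi}{2\pi}.
\end{equation}

\subsection*{A projection whose trace varies}
Let $\Lambda$ be the surface group of genus two, and let $\wt\Lambda$ be its central extension with relation $[a_1,a_2][a_3,a_4]=z$. The extension has a bounded cocycle~\cite{NR}, so it is weakly bounded.

\begin{lem}\label{lem:band}
There are a finite group $S$, a self-adjoint element $v\in\Q(i)[\wt\Lambda\times S]$ and constants $0<\kappa<1$ and $\sigma\ne0$ with the following property. For $|\xi|\le1$, the spectrum of $v$ in $\cN_\xi$ lies in $[-\frac12,\frac12]\cup[2,4]$, and the spectral projection $q$ for the first interval satisfies
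\[
\tau_\xi(q)=\kappa(1+\sigma\xi).
\]
\end{lem}

\begin{proof}
Let $\cA$ be the quotient of $C^*(\wt\Lambda)$ obtained by restricting the spectrum of $z$ to the arc $\{e^{i\xi}:|\xi|\le1\}$. In $\cA$ we have $z=e^{i\zeta}$ with $\zeta$ central and self-adjoint. For $|\xi|\le1$, $\tau_\xi$ is a trace on $\cA$ with $\tau_\xi(\zeta)=\xi$.

For a unitary $a$, let $U_s(a)$, $0\le s\le1$, be the usual smooth unitary path in $M_2(\cA)$ from $1$ to $\diag(a,a^{-1})$. Then
\[
\Gamma_s=[U_s(a_1),\diag(a_2,1)]\,[U_s(a_3),\diag(a_4,1)]\,\diag(e^{-is\zeta},1)
\]
is a loop of unitaries. Commutators do not contribute to the trace of the logarithmic derivative, so
\[
\frac1{2\pi i}\int_0^1\tau_\xi(\Gamma_s^{-1}\Gamma_s')\,ds=-\frac\xi{2\pi}.
\]
This integral is additive and homotopy invariant. By Bott periodicity, $\Gamma$ is stably homotopic to $e^{2\pi isq'}e^{-2\pi is1_r}$ for some $r\ge0$ and some projection $q'\in M_d(\cA)$; compare~\cite{HS}. Hence $\tau_\xi(q')=r-\xi/2\pi$ for all $|\xi|\le1$, which forces $r>0$.

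Let $S$ have an irreducible representation of dimension $d$. Then $M_d(\cA)$ is a direct summand of $\cA\otimes\C S$, where $q'$ has trace $\frac d{|S|}(r-\xi/2\pi)$. Choose a self-adjoint $v\in\Q(i)[\wt\Lambda\times S]$ with $\|v-3(1-q')\|<\frac12$. The spectral gap persists along the segment from $3(1-q')$ to $v$, so $q$ and $q'$ have the same trace. Finally, $\kappa<1$ because $\tau_\xi(q)\le1$ for both signs of $\xi$.
\end{proof}

\subsection*{The group}
Let $V$ be Thompson's group of prefix replacements on binary sequences. Let $\Omega$ be the orbit of $o=000\dots$, and put
\[
Q=\bigl((\Lambda\times S)\wr_\Omega V\bigr)\times V.
\]
A permutational wreath product is of type $F_\infty$ if both groups are, and the acting group has finitely many orbits on each $\Omega^i$, with stabilisers of type $F_\infty$~\cite{BCK,KM}. The group $V$ is of type $F_\infty$~\cite{brown} and highly transitive on $\Omega$. Stabilisers of finite subsets of $\Omega$ are of type $F_\infty$~\cite[Appendix~A]{BHM}. Thus $Q$ is of type $F_\infty$.

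Let $\wt Q$ be obtained from $((\wt\Lambda\times S)\wr_\Omega V)\times V$ by identifying all copies of $z$. This is a central extension of $Q$ by $\Z$. Choose $\rho_0$ for $\wt\Lambda$ as in Section~\ref{sec:modules}, with $\rho_0(1)=0$. The sum of the values of $\rho_0$ on all lamps is well defined on $\wt Q$. Right multiplication by a generator changes at most one lamp, so $\wt Q$ is weakly bounded.

We place $v$ in the lamp at $o$ and write $q=q_o$. For $a\in\Omega$, let $q_a$ be the copy of $q$ in the lamp at $a$. The projections $q_a$ commute, are independent with respect to $\tau_\xi$, and are permuted by $V$.

Define $t_0,b,\nu\in V$ by the prefix replacements
\[
t_0\colon\ 0\mapsto00,\ 10\mapsto01,\ 11\mapsto1;\qquad b\colon\ 00\leftrightarrow01;\qquad\nu\colon\ 010\leftrightarrow011.
\]
We regard $b$ as an element of the first copy of $V$ in $\wt Q$ and $\nu$ as an element of the second. Put
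\[
t=(t_0,t_0),\qquad b_i=t^ibt^{-i},\qquad e_i=\tfrac12(1+t^i\nu t^{-i}).
\]
The conjugates $t^i\nu t^{-i}$ have disjoint supports. So the $e_i$ are commuting independent projections of trace $\frac12$. They commute with $b$ and with the lamps. Since $t_0$ fixes $o$, the element $t$ commutes with $v$.

For a word $w$, let $s_w$ be the replacement $0w0\leftrightarrow0w1$. If $w=w_1\dots w_i$, then
\begin{equation}\label{eq:conj}
s_w=g_wb_ig_w^{-1},\qquad g_w=b_0^{w_1}\cdots b_{i-1}^{w_i}.
\end{equation}
Hence $W_\ell=\langle b_0,\dots,b_{\ell-1}\rangle$ is the automorphism group of a rooted binary tree of depth $\ell$, of order $2^{2^\ell-1}$. The orbit $W_\ell o$ consists of the $2^\ell$ points $g_wo$ with $|w|=\ell$. Let $A_\ell$ be the average of the elements of $W_\ell$.

\begin{lem}\label{lem:poincare}
Let $x$ be a vector in a unitary representation of $W_\ell$ with $\|x-b_ix\|\le\eta$ for $0\le i<\ell$. Then $\|x-A_\ell x\|\lesssim\ell\,2^{\ell/2}\eta$.
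\end{lem}

\begin{proof}
By~\eqref{eq:conj}, $\|x-s_wx\|\le2\ell\eta$ for $|w|<\ell$. The $2^i$ involutions $s_w$ with $|w|=i$ commute. So the average $A^{(i)}$ over the group they generate satisfies $\|x-A^{(i)}x\|\le2^{i/2}\ell\eta$. Now use $A_\ell=A^{(0)}\cdots A^{(\ell-1)}$ and sum over $i$.
\end{proof}

\subsection*{The scales}
Let $\theta=\sqrt5/4$ and $\theta'=11/20$, so that $\frac12<\theta'<\theta<2^{-1/2}$. Put
\[
B=\begin{pmatrix}1/4&-1/2&0\\1/2&1/4&0\\0&0&\theta'\end{pmatrix},\qquad
\omega=\begin{pmatrix}1\\0\\1\end{pmatrix},\qquad D=\diag(0,1,1).
\]
Then $\|B\|=\theta$. With $\varphi=\arg(1+2i)$ we have
\[
f(\ell):=\|DB^{\ell-1}\omega\|=\theta^{\ell-1}g(\ell),\qquad g(\ell)^2=\sin^2((\ell-1)\varphi)+(\theta'/\theta)^{2(\ell-1)}.
\]
No positive power of $1+2i$ is real, so $\varphi/\pi$ is irrational. As $g>0$ and $\inf g=0$, there are infinitely many $m$ with $g(m)<g(\ell)$ for all $\ell<m$. From now on $m$ tends to infinity through these values, so $g(m)\to0$.

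For $1\le j<m$ we have $f(m-j)/f(m)=\theta^{-j}g(m-j)/g(m)\ge\theta^{-j}$. For fixed $j$, moreover, $g(m-j)\to|\sin j\varphi|>0$. Therefore
\begin{equation}\label{eq:jump}
r_m:=\min_{\ell<m}\frac{f(\ell)}{f(m)}\longrightarrow\infty.
\end{equation}
Put $\lambda_m=f(m)/\sqrt m$. Since $\theta'^{\,m-1}\le f(m)\le\sqrt2\,\theta^{m-1}$, we have
\begin{equation}\label{eq:window}
2^m\lambda_m\to\infty,\qquad m^22^{m/2}\lambda_m\to0.
\end{equation}

\subsection*{The matrix}
Consider five variables $\psi=(x,y,u)$, where $u$ is a column of length three. Let $R$ be the matrix over $\Q(i)[\wt Q]$ for which $R\psi$ has the entries
\begin{gather*}
(1-e_1)(t-1)x,\qquad(1-b)x,\\
e_0(y-x),\qquad(1-e_1)(t-v)y,\qquad e_1y,\\
e_0(u-\omega x),\qquad(1-e_1)(t-B)u,\qquad e_1Du.
\end{gather*}
For $\ell\ge1$, the projection $\Pi_\ell=e_0(1-e_1)\cdots(1-e_{\ell-1})e_\ell$ has trace $2^{-\ell-1}$. The projections $t^{-i}\Pi_\ell t^i$ with $0\le i<\ell$ are pairwise orthogonal and sum to $1$. So the coordinates $\psi_i=\Pi_\ell t^i\psi$ identify $\cH_\xi^5$ with $\bigoplus_\ell(\Pi_\ell\cH_\xi)^{5\ell}$. In these coordinates $\|R\psi\|^2$ is the direct sum of the forms
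\begin{align*}
\cE_\ell(\psi)={}&\sum_{i=0}^{\ell-2}\bigl(\|x_{i+1}-x_i\|^2+\|y_{i+1}-vy_i\|^2+\|u_{i+1}-Bu_i\|^2\bigr)\\
&+\sum_{i=0}^{\ell-1}\|x_i-b_ix_i\|^2+\|y_0-x_0\|^2+\|u_0-\omega x_0\|^2+\|y_{\ell-1}\|^2+\|Du_{\ell-1}\|^2 .
\end{align*}
Accordingly $F_{R,\xi}=\sum_\ell N_{\ell,\xi}$, where $N_{\ell,\xi}(\lambda)$ is the dimension of the spectral subspace of $\cE_\ell$ for $[0,\lambda^2]$.

For $|\xi|\le1$, the three factors of
\[
S_\ell=\Pi_\ell\cdot A_\ell\cdot\prod_{a\in W_\ell o}q_a
\]
are commuting projections. In $A_\ell$ only the identity element contributes to the trace of $S_\ell$. Thus
\[
\tau_\xi(S_\ell)=d_\ell\,(1+\sigma\xi)^{2^\ell},\qquad d_\ell=2^{-\ell}(\kappa/2)^{2^\ell}.
\]

\begin{lem}\label{lem:lower}
For $|\xi|\le1$ we have $F_{R,\xi}(\sqrt2\,\lambda_m)\ge d_m(1+\sigma\xi)^{2^m}$.
\end{lem}

\begin{proof}
For $x\in S_m\cH_\xi$, put $x_i=x$, $y_i=v^ix$ and $u_i=B^i\omega x$. Then $\|\psi\|^2\ge m\|x\|^2$. Since $x=qx$, we have $\|v^{m-1}x\|\le2^{1-m}\|x\|\le f(m)\|x\|$. Hence
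\[
\cE_m(\psi)=\|v^{m-1}x\|^2+f(m)^2\|x\|^2\le2\lambda_m^2\|\psi\|^2.
\]
These vectors $\psi$ form a Hilbert submodule of dimension $\tau_\xi(S_m)$.
\end{proof}

\begin{lem}\label{lem:upper}
There is $c>0$ such that for every $C>0$ and all sufficiently large $m$ we have $F_{R,0}(C\lambda_m)\le(c+3)d_m$.
\end{lem}

\begin{proof}
Fix an integer $c\ge1$ with $2^{-2^c}\le\kappa/4$, and put $k=m+c$. Let $\psi$ lie in the $\ell$-th summand. Write $\varepsilon^2=\cE_\ell(\psi)$ and $\|x\|^2=\sum_i\|x_i\|^2$. The implied constants below are absolute.

We solve the recursions for $u_i$ and $qy_i$ forwards, using $\|B\|<1$ and $\|qv\|\le\frac12$. We solve the one for $(1-q)y_i$ backwards from $i=\ell-1$, using that $v\ge2$ on the range of $1-q$. Young's inequality gives
\[
\sum_i\bigl(\|u_i-B^i\omega x_0\|^2+\|qy_i-v^iqx_0\|^2+\|(1-q)y_i\|^2\bigr)\lesssim\varepsilon^2 .
\]
Together with the terms $\|Du_{\ell-1}\|^2$ and $\|y_0-x_0\|^2$ of $\cE_\ell$, this yields
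\begin{equation}\label{eq:basic}
\|\psi\|\lesssim\|x\|+\varepsilon,\qquad f(\ell)\|x_0\|\lesssim\varepsilon,\qquad\|(1-q)x_0\|\lesssim\varepsilon.
\end{equation}
Moreover $\|x_i-x_0\|\le\sqrt\ell\,\varepsilon$, so
\begin{equation}\label{eq:x0}
\|\psi\|\lesssim\sqrt\ell\,\|x_0\|+\ell\varepsilon.
\end{equation}

\emph{The case $\ell<m$.} The sequence $\sqrt\ell f(\ell)$ is bounded. Hence~\eqref{eq:basic} and~\eqref{eq:x0} give
\[
\|\psi\|\lesssim\frac{\sqrt\ell}{f(\ell)}\,\varepsilon\le\frac{\varepsilon}{r_m\lambda_m}.
\]
By~\eqref{eq:jump}, $N_{\ell,0}(C\lambda_m)=0$ for all $\ell<m$ once $m$ is large.

\emph{The case $m\le\ell\le k$.} We have $\|x_0-b_ix_0\|\le3\sqrt\ell\,\varepsilon$ for all $i<\ell$. Lemma~\ref{lem:poincare} gives $\|x_0-A_\ell x_0\|\lesssim\ell^{3/2}2^{\ell/2}\varepsilon$. For $a=g_wo$ with $|w|=\ell$,
\[
\|(1-q_a)x_0\|\le\|(1-q)x_0\|+\|x_0-g_w^{-1}x_0\|\lesssim\ell^{3/2}\varepsilon.
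\]
The $2^\ell$ projections $q_a$ commute, so $1-\prod_aq_a\le\sum_a(1-q_a)$. It follows that
\[
\|x_0-S_\ell x_0\|\lesssim\ell^{3/2}2^{\ell/2}\varepsilon.
\]
If $S_\ell x_0=0$, then~\eqref{eq:x0} gives $\|\psi\|\lesssim k^22^{k/2}\varepsilon$. By~\eqref{eq:window}, for large $m$ the map $\psi\mapsto S_\ell x_0$ is injective on the spectral subspace for $[0,C^2\lambda_m^2]$. Hence $N_{\ell,0}(C\lambda_m)\le d_\ell\le d_m$.

\emph{The case $\ell>k$.} For each $i$, choose an interval $J_i\subset\{0,\dots,\ell-1\}$ of $k$ integers containing $i$. Let $A(i)$ be the average over $\langle b_j:j\in J_i\rangle$, which is a conjugate of $W_k$ by a power of $t$. Let $\varepsilon_i^2$ be the sum of those terms of $\cE_\ell(\psi)$ that involve only the variables $x_j$ with $j\in J_i$. Then $\sum_i\varepsilon_i^2\le2k\varepsilon^2$, and Lemma~\ref{lem:poincare} gives
\[
\|x_i-A(i)x_i\|\lesssim k^{3/2}2^{k/2}\varepsilon_i.
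\]
If $A(i)x_i=0$ for all $i$, then~\eqref{eq:basic} gives $\|\psi\|\lesssim k^22^{k/2}\varepsilon$. So for large $m$, uniformly in $\ell$, the map $\psi\mapsto(A(i)x_i)_i$ is injective on the spectral subspace. Consequently
\[
\sum_{\ell>k}N_{\ell,0}(C\lambda_m)\le\sum_{\ell\ge1}\frac{\ell\,2^{-\ell-1}}{|W_k|}=2^{1-2^k}\le2(\kappa/4)^{2^m}\le2d_m.
\]
Adding the three cases proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $R_0$ be the image of $R$ over $Q$. After clearing denominators, $R_0$ presents a module $M$ over $\Z[i][Q]$, which is finitely presented over $\Z Q$. Let $Q^\sharp$ be given by Lemma~\ref{lem:realise}. Let $G$ be the pullback of $\wt Q$ to $Q^\sharp$, and let $H=Q^\sharp\times\Z$. Both groups are of type $F_\infty$. They are quasi-isometric because $\wt Q$ is weakly bounded.

Let $T$ be the matrix over $\C\wt Q$ given by $T\psi=(R\psi,(z-1)\psi)$. Let $T_0$ be the analogous matrix over $\C[Q\times\Z]$ formed from $R_0$. The $\C\wt Q$-module $\C\otimes_\Z M$ is the direct sum of the modules presented by $T$ and by its complex conjugate, and these two matrices have the same spectral density function. The same holds for $T_0$ over $Q\times\Z$. By Lemmas~\ref{lem:presentation} and~\ref{lem:realise},
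\[
F_n^G\simeq F_T,\qquad F_n^H\simeq F_{T_0}.
\]

In $\cN_\xi$ we have $T^*T=R^*R+|e^{i\xi}-1|^2$. Integrate Lemma~\ref{lem:lower}, using~\eqref{eq:integral}, over those $\xi$ with $\lambda_m/2\le|\xi|\le\lambda_m$ that have the same sign as $\sigma$. This gives
\[
F_T(2\lambda_m)\ge\frac{\lambda_md_m}{4\pi}\Bigl(1+\frac{|\sigma|\lambda_m}2\Bigr)^{2^m}.
\]
For $T_0$ the matrix $R_0$ does not depend on $\xi$. So Lemma~\ref{lem:upper} gives, for every $C$ and large $m$,
\[
F_{T_0}(C\lambda_m)\le C\lambda_mF_{R,0}(C\lambda_m)\le C(c+3)\lambda_md_m.
\]
Since $2^m\lambda_m\to\infty$, the ratio $F_{T_0}(C\lambda_m)/F_T(2\lambda_m)$ tends to $0$. A fixed multiple of the sequence $(\lambda_m)$ therefore has the required property.
\end{proof}

\begin{rem}\label{rem:open}
The two bounds just compared are smaller than every power of $\lambda_m$. The argument therefore does not separate $\alpha_{n+1}(G)$ from $\alpha_{n+1}(H)$, and the quasi-isometry invariance of these numbers remains open beyond the amenable case and Corollary~\ref{cor:main}. Theorem~\ref{thm:counter} does show that a general proof cannot proceed by establishing $F_n^G\simeq F_n^H$. We also do not know whether the groups in Theorem~\ref{thm:counter} can be chosen with finite classifying spaces, or whether the theorem holds for $n=1$.
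\end{rem}

\end{document}
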